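\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{^{\star}}
\newcommand{\kl}{\mathrm{kl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A converse of Fano's inequality]{From Bayes-like posterior distributions to a converse of Fano's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimax rate -- Fano's inequality -- Posterior distribution -- Robust tests -- Hellinger distance -- Total variation distance.}

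\begin{abstract}
Given an arbitrary statistical model and a distance with convex balls, we study the number of observations that an oracle inequality requires. Fano's inequality, applied to the neighbourhoods of the model, gives a lower bound $F$. Pairwise tests on a net give an upper bound $U$, which may be much larger. We prove that for every integer $L$ about $F^{1-1/L}U^{1/L}$ observations suffice, with an oracle constant that is exponential in $L$. Consequently, for every model with polynomial entropy, the exponent of the robust minimax rate is the one given by Fano's inequality. We need neither convexity of the model nor a comparison between the Kullback--Leibler divergence and the Hellinger distance. On a finite set $E$, and for the total variation and Hellinger losses, $F$ determines the agnostic sample complexity of every class of distributions at accuracy $\eps$, up to an arbitrarily small power of $\eps^{-2}\log|E|$. For testing $M$ separated hypotheses, the loss is only $\log\log M$. We show that these losses cannot be removed. The estimator is drawn from a Bayes-like posterior distribution whose prior has been improved by testing each ball against all its competitors at once.
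\end{abstract}

\maketitle

\section{Introduction}
Let $X_1,\dots,X_n$ be independent with a common distribution $P\et$, let $\sM$ be a set of candidates for $P\et$, and let $d$ be a distance between probabilities. We look for an estimator $\widehat P$ which satisfies, with probability at least $3/4$ and whatever $P\et$,
\begin{equation}\label{eq-oracle}
d(\widehat P,P\et)\le C\left[d(P\et,\sM)\vee\eps\right].
\end{equation}
Our aim is to determine, for an arbitrary model $\sM$, how large $n$ must be for such an estimator to exist.

Two general answers have been available for more than forty years. The upper bound of Le Cam (1973) and Birg\'e (1983) runs robust tests between the points of a net. It requires a number of observations equal to the entropy of the model multiplied by the cost of one test. The lower bound, introduced in statistics by Ibragimov and Has'minskii (see their 1981 book), applies Fano's inequality to many separated distributions that lie in a small Kullback--Leibler ball. Birg\'e (1983) and Yang and Barron (1999) showed that entropy gives the right rate when the Kullback--Leibler divergence is comparable to the squared loss. Such a comparison has to be established for each model. For Gaussian mixtures it is the main theorem of Jia, Polyanskiy and Wu (2023).

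Without a comparison of this kind, the two bounds may be far apart. For instance, a family of $N$ Dirac masses has entropy $\log N$, locally as well as globally, and yet one observation identifies it. Here the upper bound is at fault. The general theory does not say which bound is at fault in other models, and it leaves even the exponent of the minimax rate undetermined. Diakonikolas (2016) asked for a measure of complexity that characterizes the sample complexity of every class of distributions. Lechner and Ben-David (2024) proved that no dimension can do so unless it depends on the accuracy. For measures that do depend on it, the positive results we know of assume some structure. Apart from the comparisons above, the main ones are the converses of the two-point method for linear functionals on convex models, due to Donoho and Liu (1991) and to Juditsky and Nemirovski (2009).

Our starting point is the Bayes-like posterior distribution of Baraud (2024). He replaces the likelihood by robust tests between balls, and compares each candidate with its competitors through an average with respect to a prior. The resulting bound involves the model only through the prior masses of balls. Khribch and Alquier (2026) and Baraud and Romon (2026) have developed this construction further. We draw the following consequence from it. Since only the prior mass around $P\et$ matters, one may spend part of the sample on increasing that mass. Pairwise tests are not enough for this purpose, because they do not see that a single observation may discard most of the competitors at once. We therefore test each ball against the whole prior. The main step of the paper shows that Fano's bound is the only obstruction to the existence of such tests.

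This settles the question of the exponent. For every model whose entropy grows at most polynomially, the exponent of the sample size needed for \eqref{eq-oracle} is that of Fano's bound. The loss may be the total variation or the Hellinger distance, an $\mathbb L_j$-distance, a Wasserstein distance, or any other distance with convex balls. The underlying inequality is nonasymptotic, and the concentration result behind it allows dependent data.

We do not obtain a characterization up to a constant factor, and we prove that Fano's bound cannot provide one. Our result also concerns inequality \eqref{eq-oracle}, which allows misspecification. We prove that its analogue fails for well-specified models that are not convex. Finally, our tests come from a minimax theorem, and we make no claim about computation.

The paper is organized as follows. Section~\ref{s-setting} presents the setting and Fano's bound. The posterior distribution is built in Section~\ref{s-constr}. The main results are stated in Section~\ref{s-main} and specialized to classical losses in Section~\ref{s-appl}. Section~\ref{s-sharp} shows that they are sharp. Sections~\ref{s-proofs} and~\ref{s-other} contain the proofs.

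\section{The statistical setting}\label{s-setting}
Let $(E,\mathcal E)$ be a measurable space with a $\sigma$-finite measure $\mu$, and let $\sP$ be a convex set of probabilities dominated by $\mu$. The true distribution belongs to $\sP$ and the model $\sM$ is any nonempty subset of $\sP$. The loss is a finite pseudo-distance $d$ on $\sP$, about which we make a single assumption.

\begin{ass}\label{a-conv}
For all $P\in\sP$ and $r\ge0$, the ball $\sB(P,r)=\{Q\in\sP,\ d(P,Q)\le r\}$ is convex.
\end{ass}

This holds when $d$ derives from a seminorm on signed measures. It also holds for the Hellinger and Wasserstein distances, since a power of each is convex in $Q$. We denote by $n\et(\eps,C)$ the smallest $n\ge1$ for which some estimator, possibly randomized, satisfies \eqref{eq-oracle} with probability at least $3/4$ for all $P\et\in\sP$.

\subsection{Notation and conventions}
We write $a\vee b=\max\{a,b\}$ and denote densities with respect to $\mu$ by lower case letters. The Kullback--Leibler divergence is $K(P,Q)=\int\log(dP/dQ)\,dP$, with value $+\infty$ when $P\not\ll Q$. For two Bernoulli distributions we write it $\kl(u,v)$. The squared Hellinger distance is $h^2(P,Q)=\frac12\int(\sqrt p-\sqrt q)^2d\mu$, and the total variation distance is $\|P-Q\|=\frac12\int|p-q|\,d\mu$. We set $\sup\varnothing=0$ and, for $x>0$, $x/0=+\infty$ and $x/\infty=0$. If $\pi$ is a probability on a finite set $\Theta\subset\sP$, then $\pi(\sB)$ means $\pi(\sB\cap\Theta)$. The entropy $H(\eps)$ is the logarithm of the smallest cardinality of a set $\Theta\subset\sM$ such that $d(P,\Theta)\le\eps$ for all $P\in\sM$. For any estimator, the events $\{d(\widehat P,Q)\le r\}$ are assumed to be measurable.

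\subsection{Fano's bound}
\begin{df}
Let $r\ge0$ and $s>0$. An \emph{$(r,s)$-configuration} consists of $N\ge2$ points $P_1,\dots,P_N\in\sM$ with $d(P_i,P_j)>s$ for $i\ne j$, together with points $Q_i\in\sB(P_i,r)$. We set
\[
F(r,s)=\sup\frac{\log N}{\max_{i}K(Q_i,S)}\qquad\text{and}\qquad \tau(r,s)=\sup\frac1{h^2(Q_1,Q_2)},
\]
where the suprema run over all $(r,s)$-configurations and, for the first one, over all probabilities $S$ on $(E,\mathcal E)$. For $A,\eps>0$, we set
\[
F_A(\eps)=1\vee\sup_{r\ge\eps}F(r,Ar)\qquad\text{and}\qquad\tau_A(\eps)=1\vee\sup_{r\ge\eps}\tau(r,Ar).
\]
\end{df}

The number $F(r,s)$ is the best lower bound that the usual form of Fano's method gives when the hypotheses may be moved by $r$. The number $\tau(r,s)$ is the cost of one robust test. Both are computed from the law of a single observation. The next proposition is classical, and is proved in Section~\ref{s-other} for completeness.

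\begin{prop}\label{p-fano}
For all $r\ge0$ and $s,\eps,C>0$,
\[
\tau(r,s)\le3F(r,s)\qquad\text{and}\qquad n\et(\eps,C)\ge F_{2C+2}(\eps)/6 .
\]
\end{prop}

\section{Construction of the posterior distribution}\label{s-constr}
Throughout this section, $\Theta$ is a finite subset of $\sM$. A \emph{prior} is a probability on $\Theta$ that gives positive mass to every point.

\subsection{Two families of tests}
The first family compares two balls. Its existence goes back to Le Cam (1973) and Birg\'e (1983).

\begin{prop}\label{p-pair}
Let $1\vee\tau(r,s)\le\tau<+\infty$. There exist bounded measurable functions $t_{(P,P')}=-t_{(P',P)}$, for $P,P'\in\Theta$, such that $t_{(P,P')}=0$ if $d(P,P')\le s$, and otherwise
\[
\E_Q\left[e^{t_{(P,P')}(X)}\right]\le1-\frac1{2\tau}\quad\text{for all }Q\in\sB(P,r).
\]
\end{prop}

The second family compares each ball with the whole prior. It is the main tool of the paper.

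\begin{prop}\label{p-crowd}
Let $1\vee F(r,s)\le F<+\infty$ and let $\omega$ be a prior. There exist positive measurable functions $g_P$, for $P\in\Theta$, each taking finitely many values, such that $\sum_{P}\omega(P)g_P\le1$ on $E$ and
\begin{equation}\label{eq-crowd}
\E_Q\left[\log g_P(X)\right]\ge\frac1{4F}\left[\log\frac1{\omega(\sB(P,2s))}-1\right]
\end{equation}
for all $P\in\Theta$ and $Q\in\sB(P,r)$.
\end{prop}

\subsection{Construction of the posterior}\label{ss-constr}
We use two operations on a prior $\omega$, both at a given scale $(r,s)$.

The \emph{update} of $\omega$ by one observation $X$ is the prior
\begin{equation}\label{eq-update}
\omega^+(P)=\frac{\omega(P)g_P(X)}{\sum_{P'}\omega(P')g_{P'}(X)},
\end{equation}
where the $g_P$ are given by Proposition~\ref{p-crowd}.

The \emph{posterior} of $\omega$ given observations $Y_1,\dots,Y_m$ is the probability
\begin{equation}\label{eq-post}
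\widehat\omega(P)\propto\frac{\omega(P)}{Z(P)},\qquad Z(P)=\sum_{P'}\omega(P')e^{T(P,P')},
\end{equation}
where $T(P,P')=\sum_{i=1}^mt_{(P,P')}(Y_i)$ and the tests are given by Proposition~\ref{p-pair}.

Now fix a prior $\pi$, numbers $r,A>0$ and integers $L,m\ge1$. Set
\[
r_\ell=2(2A+1)^{\ell-1}r\quad\text{and}\quad s_\ell=Ar_\ell\quad\text{for }\ell\ge1,
\]
and let $F$ and $\tau$ be finite numbers such that
\begin{equation}\label{eq-Ftau}
F\ge1\vee\max_{\ell\le L}F(r_\ell,s_\ell)\quad\text{and}\quad\tau\ge1\vee\tau(r_L,s_L).
\end{equation}
Split $n=Lm$ observations into $L$ consecutive blocks of size $m$, and set $\pi_1=\pi$. For $\ell=1,\dots,L-1$, start from $\omega_0=\pi_\ell$ and update it with the successive observations of block $\ell$, at scale $(r_\ell,s_\ell)$. This gives $\omega_1,\dots,\omega_m$, and we set
\[
\pi_{\ell+1}=\frac1m\sum_{i=0}^{m-1}\omega_i .
\]
Finally, $\widehat\pi$ is the posterior of $\pi_L$ given the last block, at scale $(r_L,s_L)$. Each update has finitely many possible outcomes. Only finitely many priors are therefore involved, and no question of measurability arises.

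\subsection{Connection with earlier constructions}
For $L=1$, $\widehat\pi$ is a variant of the posterior of Baraud (2024). He penalizes $P$ by the mean of $T(P,\cdot)$ under a tilted prior, whereas we use $\log Z(P)$, as in the softmax functional of Khribch and Alquier (2026). Our Lemma~\ref{l-post} is a simple form of his argument.

The update \eqref{eq-update} is a worst-case version of Bayes' formula, in which $g_P$ stands for the ratio of $p$ to the predictive density. The proof of Proposition~\ref{p-crowd} selects least favourable members of the balls, in the spirit of Huber and Strassen (1973). It exchanges a minimum and a maximum with a relative entropy as penalty, a device that we learned from the work of Lattimore and Gy\"orgy (2021) and Xu and Zeevi (2023) on bandits. The averaging that defines $\pi_{\ell+1}$ is that of Barron (1987).

\subsection{Some heuristics}
Suppose that a prior is spread over $N$ separated candidates. If one observation carried much less than $(\log N)/F$ units of information about them, Fano's inequality would give a lower bound larger than $F$. Hence each observation should remove a fraction of order $1/F$ of the remaining uncertainty, however large that uncertainty is. A pairwise test removes only a fixed amount, of order $1/\tau$.

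There is one difficulty. The uncertainty that guarantees progress is measured at the radius $2s$, while the progress itself is made at the smaller radius $r$. A block of $m$ observations therefore divides the uncertainty by about $m/F$, but it multiplies the radius by a constant. With $L$ blocks, an initial uncertainty $H$ disappears when $m$ is of order $FH^{1/L}$. Section~\ref{s-sharp} shows that this trade-off is not an artefact of the proof.

\section{The main results}\label{s-main}
\subsection{The concentration of the posterior distribution}
\begin{thm}\label{t-conc}
Let Assumption~\ref{a-conv} hold and let $\widehat\pi$ be built as in Section~\ref{ss-constr} with $m\ge8F$. Assume that there exists $\overline P\in\sP$ such that, for each $i$, the conditional distribution of $X_i$ given $X_1,\dots,X_{i-1}$ belongs almost surely to $\sB(\overline P,r)$. Then
\[
\E\left[\widehat\pi\left(\left\{P,\ d(P,\overline P)>2(2A+1)^Lr\right\}\right)\right]
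\le\frac{12\tau}m+\frac\tau F\left(\frac{4F}m\right)^L\log\frac1{\pi(\sB(\overline P,r))}.
\]
\end{thm}

Let us comment on this result. For $L=1$ we recover the familiar requirement that $m$ exceed $\tau\log[1/\pi(\sB(\overline P,r))]$. For larger $L$, the logarithm of the prior mass enters the required sample size only through its $L$-th root. The data need be neither independent nor identically distributed, although the quantity $F$ comes from a lower bound for i.i.d.\ samples.

\subsection{A converse of Fano's inequality}
When $\sM$ has a finite diameter $\delta$, we set
\[
J(\eps)=\lceil\log_2(1\vee\delta/\eps)\rceil\quad\text{and}\quad k(\eps)=\lceil8\log(4J(\eps)+4)\rceil .
\]
The factor $k(\eps)$ is of order $\log\log(\delta/\eps)$ for small $\eps$. It is the price we pay for not knowing $d(P\et,\sM)$.

\begin{thm}\label{t-main}
Let Assumption~\ref{a-conv} hold. Let $A,\eps>0$ be such that $F=F_A(\eps)$ and $U=\tau_A(\eps)H(\eps)$ are finite. Then, for every integer $L\ge1$,
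\[
n\et\left(\eps,34(2A+1)^L\right)\le289\,k(\eps)\,L\,F\left(1\vee\frac UF\right)^{1/L}.
\]
\end{thm}

The number $U$ is the upper bound given by pairwise tests on an $\eps$-net, and $F$ is the lower bound of Proposition~\ref{p-fano}. Up to the constant in \eqref{eq-oracle}, the sample complexity is thus bounded by a geometric mean of the two, in which the weight of $U$ is as small as we wish. Note that $U/F\le3H(\eps)$ by Proposition~\ref{p-fano}. Taking $L$ of order $\sqrt{\log H(\eps)}$ makes both the constant in \eqref{eq-oracle} and the factor $L(1\vee U/F)^{1/L}$ at most $\exp[O(\sqrt{\log H(\eps)})]$.

\begin{cor}\label{c-exp}
Let Assumption~\ref{a-conv} hold, and assume that $H(\eps)\le\eps^{-p}$ for some $p>0$ and all small enough $\eps$. Then
\[
\inf_{C>0}\ \limsup_{\eps\to0}\frac{\log n\et(\eps,C)}{\log(1/\eps)}
=\inf_{A>0}\ \limsup_{\eps\to0}\frac{\log F_A(\eps)}{\log(1/\eps)} .
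\]
The same holds with $\liminf$ in place of $\limsup$.
\end{cor}

\begin{proof}
Proposition~\ref{p-fano} shows that the left-hand side is at least the right-hand side. By Theorem~\ref{t-main}, the exponent of $n\et(\eps,34(2A+1)^L)$ exceeds that of $F_A(\eps)$ by at most $p/L$. Both $A$ and $L$ are arbitrary.
\end{proof}

If this common value is $\alpha\in(0,+\infty)$, the exponent of the robust minimax rate of the model is $1/\alpha$.

\subsection{A refined result for separated hypotheses}
When the points of the model are separated, the radius need not grow and the loss is much smaller.

\begin{thm}\label{t-sep}
Let Assumption~\ref{a-conv} hold. Let $\sM$ consist of $M\ge2$ points at mutual distances larger than $2s$, and assume that $F=1\vee F(r,s)$ is finite. Let $n\et$ be the smallest $n\ge1$ for which some test identifies $\overline P\in\sM$, with probability at least $3/4$, from an $n$-sample of any distribution in $\sB(\overline P,r)$. Then
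\[
F/6\le n\et\le4F\log(1\vee\log M)+146F .
\]
The upper bound also holds when the data are dependent, provided that their conditional distributions belong to $\sB(\overline P,r)$.
\end{thm}

Pairwise comparisons locate $n\et$ only between $\tau$ and $\tau\log M$, up to constants, and each end can be attained. Theorem~\ref{t-sep} reduces the gap from $\log M$ to $\log\log M$. The case $r=0$ is that of simple hypotheses.

\section{Applications to classical loss functions}\label{s-appl}
\subsection{The total variation and Hellinger distances on a finite set}
Here $E$ is finite with $|E|\ge2$, $\sP$ is the set of all probabilities on $E$, and $d$ is the total variation or the Hellinger distance. In this setting Fano's bound controls the entropy, which then disappears from the statement.

\begin{cor}\label{c-finite}
For every model $\sM$, all $A\ge3$, $\eps\in(0,1]$ and $L\ge1$,
\[
n\et\left(\eps,34A(2A+1)^L\right)\le289\,k(\eps)\,L\,F_A(\eps)\left(\frac{2\log|E|}{\eps^2}\right)^{1/L}.
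\]
\end{cor}

\begin{proof}
Take a maximal subset of $\sM$ whose points are at mutual distances larger than $A\eps$. It is an $A\eps$-net. Each of its points is at divergence at most $\log|E|$ from the uniform distribution, so that $H(A\eps)\le F_A(\eps)\log|E|$. In an $(r,Ar)$-configuration with $r\ge\eps$, we have $d(Q_1,Q_2)>(A-2)r\ge\eps$. Since $h^2\ge d^2/2$ for both losses, $\tau_A(A\eps)\le2/\eps^2$. We now apply Theorem~\ref{t-main} with $A\eps$ in place of $\eps$. Its bound is nondecreasing in $F$ and in $U$. Moreover $F_A(A\eps)\le F_A(\eps)$, $k(A\eps)\le k(\eps)$ and $n\et(\eps,AC)\le n\et(A\eps,C)$.
\end{proof}

Together with Proposition~\ref{p-fano}, this answers the question of Diakonikolas for agnostic learning on finite sets. The answer holds up to the constant in \eqref{eq-oracle} and an arbitrarily small power of $\eps^{-2}\log|E|$.

\subsection{Convex models and general losses}
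If $\sM$ is convex, we may take $\sP=\sM$. Then $n\et(\eps,C)$ is the usual sample complexity at accuracy $C\eps$ in the well-specified model. In an $(r,Ar)$-configuration, the points $Q_i$ belong to $\sM$ and are at mutual distances larger than $(A-2)r$. Hence, for $A>2$,
\[
F(0,A\eps)\le F_A(\eps)\le1\vee F(0,(A-2)\eps).
\]
By Corollary~\ref{c-exp}, the ordinary minimax exponent of a dominated convex model with polynomial entropy is that of the ordinary Fano bound $1\vee F(0,\eps)$. This holds for every loss that satisfies Assumption~\ref{a-conv}.

\section{The limits of Fano's method}\label{s-sharp}
In this section $E$ is finite, $\sP$ is the set of all probabilities on $E$, and $d$ is the total variation distance. We first show that the factor $\log\log M$ in Theorem~\ref{t-sep} is necessary.

\begin{exa}
For $\theta\in\{0,1\}^k$, let $P_\theta$ be the law of the observation that reveals the coordinates of $\theta$ in a uniformly random subset $V\subset\{1,\dots,k\}$. These $M=2^k$ distributions are at mutual distances at least $1/2$. We take $r=0$ and $s=1/5$.

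Let $\theta$ be uniform on $N$ distinct points. For every $S$, the largest of the corresponding divergences $K(P_\theta,S)$ is at least the mutual information between $\theta$ and one observation. This information is the mean over $V$ of the Shannon entropy of $\theta_V$. It is at least $(\log N)/2$, because the entropies of $\theta_V$ and $\theta_{V^c}$ add up to at least $\log N$, and $V^c$ has the same law as $V$. Hence $F(0,s)\le2$.

Now let $\theta$ be uniform on $\{0,1\}^k$. With $n$ observations, the best probability of identifying it is $(1-2^{-n-1})^k$. This is at least $3/4$ only if $2^n>k$, so that $n\et>\log_2\log_2M$.
\end{exa}

For models that are not separated, a power of the entropy is unavoidable.

\begin{thm}\label{t-sharp}
Let $L,D\ge2$ be integers.
\begin{enumerate}
\item[(i)] There exists a finite model with $\log|\sM|\le2D^L\log(200D)$ such that, for $\eps=2^{-L}$,
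\[
F_{16}(\eps)\le20\cdot8^L\qquad\text{and}\qquad n\et(\eps,2^L/5)\ge D .
\]
\item[(ii)] For each $\eta\in(0,1/2]$, there exists a finite model with $\log|\sM|\le2D^2\log(200D)$ and $F(0,s)\le20\eta^{-3}$ for all $s\ge\eta$, which has the following property. No estimator based on fewer than $D$ observations satisfies $\|\widehat P-P\et\|\le1/5$ with probability $3/4$ for all $P\et\in\sM$.
\end{enumerate}
\end{thm}

Let $D$ tend to infinity in (i), with $L$ fixed. Fano's bound stays bounded, while the sample complexity is at least $H^{1/L-o(1)}$. For $A=16$, the smallest exponent of $H$ that is compatible with a large constant $C$ in \eqref{eq-oracle} is therefore of order $1/\log C$, as in Theorem~\ref{t-main}.

Part (ii) explains why we work with the neighbourhoods of the model. Without them, the gap may be $H^{1/2-o(1)}$, however large the ratio between the accuracy and the scale $\eta$. Both parts use components of small mass that encode the rest of the distribution, an idea that appears in Ben-David, Bie, Kamath and Lechner (2023). We combine it with the secret sharing scheme of Shamir (1979).

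\section{Proofs of Theorems~\ref{t-conc}, \ref{t-main} and \ref{t-sep}}\label{s-proofs}
\subsection{Preliminary results}
We use the following form of the minimax theorem (Fan 1953). Let $\sG$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $\sY$ be a nonempty convex subset of a vector space. Let $\Lambda:\sG\times\sY\to\mathbb R$ be concave and upper semicontinuous in its first argument and affine in its second. Then
\begin{equation}\label{eq-minimax}
\max_{g\in\sG}\inf_{y\in\sY}\Lambda(g,y)=\inf_{y\in\sY}\max_{g\in\sG}\Lambda(g,y).
\end{equation}
The first lemma turns the definition of $F(r,s)$ into a lower bound on information.

\begin{lem}\label{l-info}
Let $F(r,s)\le F<+\infty$, let $\omega$ be a prior and let $\nu$ be any probability on $\Theta$. Choose $Q_P\in\sB(P,r)$ for each $P\in\Theta$, and set $S=\sum_P\nu(P)Q_P$ and $I=\sum_P\nu(P)K(Q_P,S)$. Then
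\[
2FI+K(\nu,\omega)\ge\sum_P\nu(P)\log\frac1{\omega(\sB(P,2s))}-\frac12 .
\]
\end{lem}

\begin{proof}
List the support of $\nu$ in nondecreasing order of $\kappa(P)=K(Q_P,S)$, which is finite there. Going through the list, call a point a \emph{centre} if its distance to every earlier centre is larger than $s$. Let $P_1,\dots,P_N$ be the centres, in order. Attach each centre to itself, and each other point to an earlier centre at distance at most $s$. Let $C_j$ be the set of points attached to $P_j$, and set $\nu_j=\nu(C_j)$.

For $j\ge2$, the first $j$ centres and the corresponding $Q_P$ form an $(r,s)$-configuration. Its largest divergence from $S$ is $\kappa(P_j)$. Therefore
\[
\log j\le F\kappa(P_j)\le F\kappa(P)\quad\text{for all }P\in C_j,
\]
and this is also true for $j=1$. It follows that $\sum_j\nu_j\log j\le FI$. Comparing $(\nu_j)$ with the probability $j\mapsto j^{-2}/\zeta(2)$ and using $\log\zeta(2)<1/2$, we get
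\[
\sum_j\nu_j\log\frac1{\nu_j}\le\frac12+2FI .
\]
On the other hand, the log-sum inequality gives
\[
K(\nu,\omega)\ge\sum_j\nu_j\log\frac1{\omega(C_j)}-\sum_j\nu_j\log\frac1{\nu_j}.
\]
We conclude by noting that $C_j\subset\sB(P,2s)$ for all $P\in C_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-crowd}]
Set
\[
u_P=\frac1{4F}\left[\log\frac1{\omega(\sB(P,2s))}-\frac12\right].
\]
Let $\sG$ be the set of all $g=(g_P)_{P\in\Theta}\in\mathbb L_\infty(\mu)^\Theta$ such that $g_P\ge1/2$ and $\sum_P\omega(P)g_P\le1$, $\mu$-almost everywhere. It is convex, bounded and weak-$*$ closed, hence weak-$*$ compact.

Let $\sY$ be the set of all families of measures $y=(\nu(P)Q_P)_{P\in\Theta}$, where $\nu$ is a probability on $\Theta$ and $Q_P\in\sB(P,r)$. It is convex by Assumption~\ref{a-conv}. Define
\[
\Lambda(g,y)=\sum_P\int(\log g_P-u_P)\,dy_P .
\]
This function is finite, affine in $y$ and concave in $g$. It is weak-$*$ upper semicontinuous in $g$, because
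\[
\int\log g_P\,dy_P=\inf_f\int\left(\log f+\frac{g_P}f-1\right)dy_P,
\]
where $f$ runs over the bounded measurable functions with $f\ge1/2$.

Fix $y\in\sY$, let $S$ and $I$ be as in Lemma~\ref{l-info}, and let $\overline q$ be the density of $S$. Set
\[
g'_P=\frac{\nu(P)q_P}{\omega(P)\overline q}\ \text{ on }\{\overline q>0\},\qquad g'_P=1\ \text{ elsewhere},\qquad g_P=\frac{1+g_P'}2 .
\]
Then $g\in\sG$, and $\log g_P\ge\frac12\log g'_P$ by concavity. Using $2F\ge1$ and then Lemma~\ref{l-info}, we obtain
\[
\sum_P\int\log g_P\,dy_P\ge\frac{I+K(\nu,\omega)}2\ge\frac{2FI+K(\nu,\omega)}{4F}\ge\sum_P\nu(P)u_P .
\]
The right-hand side of \eqref{eq-minimax} is therefore nonnegative, and a single $g\in\sG$ satisfies $\Lambda(g,y)\ge0$ for all $y\in\sY$. Taking for $\nu$ the Dirac mass at $P$ gives $\E_Q[\log g_P(X)]\ge u_P$ for all $Q\in\sB(P,r)$.

Finally, we set all the $g_P$ equal to $1$ on the null set where a constraint fails, and we round $\log g_P$ down to a multiple of $1/(8F)$. The new functions take finitely many values, still satisfy $\sum_P\omega(P)g_P\le1$, and satisfy \eqref{eq-crowd}.
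\end{proof}

The next two lemmas describe the operations of Section~\ref{ss-constr}. In both, $\omega$ is a deterministic prior and $G$ is a nonempty subset of $\Theta$. We set $\omega_G=\omega(\cdot\cap G)/\omega(G)$ and
\[
\mathscr C=\bigcap_{P\in G}\sB(P,r).
\]
We shall apply them conditionally on the earlier observations.

\begin{lem}\label{l-update}
Assume that the law of $X$ belongs to $\mathscr C$, and that $G'\subset\Theta$ contains $\Theta\cap\sB(P,2s)$ for all $P\in G$. Then
\[
\E\left[\log\omega^+(G)\right]\ge\log\omega(G)+\frac1{4F}\left[\log\frac1{\omega(G')}-1\right].
\]
\end{lem}

\begin{proof}
The denominator in \eqref{eq-update} is at most $1$. By Jensen's inequality,
\[
\log\omega^+(G)\ge\log\omega(G)+\sum_P\omega_G(P)\log g_P(X).
\]
It remains to take expectations and to use \eqref{eq-crowd}.
\end{proof}

\begin{lem}\label{l-post}
Assume that the conditional law of each $Y_i$ given $Y_1,\dots,Y_{i-1}$ belongs almost surely to $\mathscr C$. Let $W$ be the set of points of $\Theta$ at distance larger than $s$ from every point of $G$. Then
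\[
\E\left[\widehat\omega(W)\right]\le\frac{4\tau}m\left[1+\log\frac1{\omega(G)}\right].
\]
\end{lem}

\begin{proof}
Set $b=\omega(G)$ and $x=m/(4\tau)$, and let $P'\in G$. By Proposition~\ref{p-pair} and successive conditioning, $\E[e^{T(P',P)}]$ is at most $1$ for all $P\in\Theta$, and at most $e^{-2x}$ for $P\in W$.

Jensen's inequality and the antisymmetry of $T$ give
\[
\frac1{Z(P)}\le\frac1{b\sum_{P'}\omega_G(P')e^{T(P,P')}}\le\frac1b\sum_{P'}\omega_G(P')e^{T(P',P)}.
\]
Hence $R=\sum_{P\in W}\omega(P)/Z(P)$ satisfies $\E[R]\le e^{-2x}/b$.

The variable $\overline Z=\sum_{P'}\omega_G(P')Z(P')$ satisfies $\E[\overline Z]\le1$. By Jensen's inequality again, the normalizing constant in \eqref{eq-post} is at least $b/\overline Z$. Since $\widehat\omega(W)\le\widehat\omega(W)^{1/2}$, the Cauchy--Schwarz inequality gives
\[
\E\left[\widehat\omega(W)\right]\le\E\left[(R\overline Z/b)^{1/2}\right]\le e^{-x}/b .
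\]
Set $v=\log(1/b)$. If $x\le v$, the claimed bound is at least $1$. Otherwise $z=x-v>0$, and $xe^{v-x}=(v+z)e^{-z}\le v+1$, which is the result.
\end{proof}

\subsection{Proof of Theorem~\ref{t-conc}}
Set $G_\ell=\Theta\cap\sB(\overline P,r_\ell-r)$, so that $G_1=\Theta\cap\sB(\overline P,r)$. We may assume that $G_1$ is nonempty. Let $P\in G_\ell$. By the triangle inequality, all the conditional distributions of the data belong to $\sB(P,r_\ell)$. Since $r_{\ell+1}=r_\ell+2s_\ell$, we also have $\Theta\cap\sB(P,2s_\ell)\subset G_{\ell+1}$. Define
\[
D_\ell=\E\left[\log\frac1{\pi_\ell(G_\ell)}\right].
\]
For $\ell<L$, we apply Lemma~\ref{l-update} to each observation of block $\ell$, with $G=G_\ell$ and $G'=G_{\ell+1}$, and add the resulting inequalities. Since $\log\omega_m(G_\ell)\le0$,
\[
D_\ell\ge\frac1{4F}\sum_{i=0}^{m-1}\left(\E\left[\log\frac1{\omega_i(G_{\ell+1})}\right]-1\right)\ge\frac m{4F}\left(D_{\ell+1}-1\right),
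\]
where the last step uses the convexity of $-\log$. Thus $D_{\ell+1}\le1+(4F/m)D_\ell$. As $4F/m\le1/2$, we obtain
\[
D_L\le2+(4F/m)^{L-1}D_1 .
\]
A point at distance larger than $r_{L+1}=2(2A+1)^Lr$ from $\overline P$ is at distance larger than $s_L$ from every point of $G_L$. We apply Lemma~\ref{l-post} to the last block, with $\omega=\pi_L$ and $G=G_L$. The expectation in the theorem is then at most
\[
\frac{4\tau}m(1+D_L)\le\frac{12\tau}m+\frac\tau F\left(\frac{4F}m\right)^LD_1 .
\]
This is the claimed bound.\qed

\subsection{Proof of Theorem~\ref{t-main}}
We combine Theorem~\ref{t-conc} with the majority rule of Nemirovski and Yudin (1983) and the selection rule of Lepski (1991).

Let $\Theta\subset\sM$ be an $\eps$-net with $\log|\Theta|=H(\eps)$, and let $\pi$ be uniform on $\Theta$. Set $\tau=\tau_A(\eps)$, which is at most $3F$ by Proposition~\ref{p-fano}, and
\[
m=\left\lceil288F(1\vee U/F)^{1/L}\right\rceil\le289F(1\vee U/F)^{1/L}.
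\]
Write $J=J(\eps)$ and $k=k(\eps)$, and split $kLm$ observations into $k$ subsamples of size $Lm$. For $0\le j\le J$, set $\eps_j=2^j\eps$ and $R_j=4(2A+1)^L\eps_j$.

For each $j$ and each subsample, we build the posterior with $r=2\eps_j$ and draw one point from it. Condition \eqref{eq-Ftau} holds because all the radii involved are at least $\eps$. Let $\widehat P_j$ be a point of $\Theta$ whose ball of radius $R_j$ contains more than half of these $k$ draws, or any point of $\Theta$ if there is none. Let $\widehat\jmath$ be the smallest $j$ for which
\[
\Theta\cap\bigcap_{i=j}^J\sB(\widehat P_i,2R_i)\ne\varnothing ,
\]
and let $\widehat P$ be a point of this intersection for $j=\widehat\jmath$.

Set $\Delta=d(P\et,\sM)\vee\eps$. If $\Delta>\eps_J$, then $\Delta$ exceeds the diameter of $\sM$ and $d(\widehat P,P\et)\le2\Delta$. Otherwise, let $j\et$ be the smallest $j$ with $\eps_j\ge\Delta$, so that $\eps_{j\et}\le2\Delta$. Let $\overline P$ be a point of $\Theta$ closest to $P\et$. Then $d(\overline P,P\et)\le2\Delta\le2\eps_j$ for all $j\ge j\et$.

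For such a $j$, Theorem~\ref{t-conc} shows that each draw falls outside $\sB(\overline P,R_j)$ with probability at most
\[
\frac{36F}m+\frac UF\left(\frac{4F}m\right)^L\le\frac18+\frac1{72}<\frac14 .
\]
The $k$ draws are independent. By Hoeffding's inequality, more than half of them belong to $\sB(\overline P,R_j)$, except with probability at most $e^{-k/8}\le1/(4J+4)$. In that case $\sB(\widehat P_j,R_j)$ and $\sB(\overline P,R_j)$ have a draw in common, so that $d(\widehat P_j,\overline P)\le2R_j$.

With probability at least $3/4$, this holds for all $j\in\{j\et,\dots,J\}$. Then $\widehat\jmath\le j\et$, and both $\widehat P$ and $\overline P$ belong to $\sB(\widehat P_{j\et},2R_{j\et})$. We conclude that
\[
d(\widehat P,P\et)\le4R_{j\et}+2\Delta\le34(2A+1)^L\Delta .\qed
\]

\subsection{Proof of Theorem~\ref{t-sep}}
The lower bound follows from inequality \eqref{eq-fano} below, applied to the events on which the test selects each $P_i$.

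For the upper bound, take $\Theta=\sM$ and let $\omega_0$ be uniform. Update it at the fixed scale $(r,s)$ with $m_1=\lceil4F\log(1\vee\log M)\rceil$ observations. Since $\sM\cap\sB(\overline P,2s)=\{\overline P\}$, Lemma~\ref{l-update} applies with $G=G'=\{\overline P\}$. The numbers $v_i=\E[\log(1/\omega_i(\overline P))]$ therefore satisfy
\[
v_i-1\le\left(1-\frac1{4F}\right)(v_{i-1}-1).
\]
Hence $v_{m_1}\le1+e^{-m_1/(4F)}\log M\le2$. We then draw a point from the posterior of $\omega_{m_1}$ given $m_2=\lceil144F\rceil$ further observations, with $\tau=3F$. By Lemma~\ref{l-post}, this point differs from $\overline P$ with probability at most $36F/m_2\le1/4$. Finally, $m_1+m_2\le4F\log(1\vee\log M)+146F$.\qed

\section{Other proofs}\label{s-other}
\subsection{Proof of Proposition~\ref{p-fano}}
Take a configuration with $N=2$, and $S=(Q_1+Q_2)/2$. Bounding the divergence by the chi-square distance, we get for $i=1,2$
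\[
K(Q_i,S)\le\int\frac{(q_1-q_2)^2}{2(q_1+q_2)}\,d\mu\le2h^2(Q_1,Q_2).
\]
Hence $\tau(r,s)\le2F(r,s)/\log2\le3F(r,s)$.

Now take any configuration and any $S$. Let $\Omega_1,\dots,\Omega_N$ be disjoint events, depending on an $n$-sample and on some independent randomization, such that $\Omega_i$ has probability at least $3/4$ under $Q_i$. Their mean probability under $S$ is at most $1/N$. The data processing inequality and the convexity of $\kl$ give
\begin{equation}\label{eq-fano}
n\max_iK(Q_i,S)\ge\kl(3/4,1/N)\ge(\log N)/6 .
\end{equation}
For the last step, $\kl(3/4,1/2)>0.13>(\log2)/6$, while for $N\ge3$ we have $\kl(3/4,1/N)\ge\frac34\log N-0.57\ge(\log N)/6$.

Let $\widehat P$ satisfy \eqref{eq-oracle} and let $r\ge\eps$. For an $(r,(2C+2)r)$-configuration, the events $\Omega_i=\{d(\widehat P,P_i)\le(C+1)r\}$ have the required properties. This proves the second inequality.\qed

\subsection{Proof of Proposition~\ref{p-pair}}
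Let $d(P,P')>s$, $Q\in\sB(P,r)$ and $Q'\in\sB(P',r)$. Set
\[
w=\frac{\sqrt q+\sqrt{q'}}2\quad\text{and}\quad u=\frac{\sqrt{q'}-\sqrt q}{\sqrt{q'}+\sqrt q}\in[-1,1],
\]
with $u=0$ where $w=0$. Then $q=w^2(1-u)^2$ and $q'=w^2(1+u)^2$. Since $2(\cosh u-1)\le u\sinh u$,
\begin{align*}
q(e^u-1)+q'(e^{-u}-1)&=w^2\left[2(1+u^2)(\cosh u-1)-4u\sinh u\right]\\
&\le-2w^2u^2 .
\end{align*}
Integrating, we obtain $\E_Q[e^u]+\E_{Q'}[e^{-u}]\le2-h^2(Q,Q')\le2-1/\tau$.

We apply \eqref{eq-minimax} to $\Lambda(t,(Q,Q'))=-\E_Q[e^t]-\E_{Q'}[e^{-t}]$. Here $t$ runs over the unit ball of $\mathbb L_\infty(\mu)$ and $(Q,Q')$ over the product of the two balls. As before, $\Lambda$ is upper semicontinuous in $t$, being the infimum of its tangent affine functions. We get a single function $t$ for which $a=\sup_Q\E_Q[e^t]$ and $a'=\sup_{Q'}\E_{Q'}[e^{-t}]$ satisfy $a+a'\le2-1/\tau$.

Adding the constant $\frac12\log(a'/a)$ to $t$ makes both suprema equal to $\sqrt{aa'}\le1-1/(2\tau)$. We take the resulting function for $t_{(P,P')}$ and its opposite for $t_{(P',P)}$.\qed

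\subsection{Proof of Theorem~\ref{t-sharp}}
\emph{The model.} Let $w_1\le\dots\le w_L=1/2$ be positive weights whose sum is at most $1$. By Bertrand's postulate, we may choose primes
\[
q_L\in[10D,20D]\quad\text{and}\quad q_\ell\in\left[100Dq_{\ell+1}^D,\,200Dq_{\ell+1}^D\right]\ \text{ for }\ell<L .
\]
Let $V_\ell$ be the set of polynomials of degree less than $D$ over the field $\mathbb F_{q_\ell}$, and fix injections $\iota_\ell:V_{\ell+1}\to\mathbb F_{q_\ell}$. A parameter is a sequence $\theta=(f_1,\dots,f_L)$ with $f_\ell\in V_\ell$ and
\[
f_\ell(0)=\iota_\ell(f_{\ell+1})\quad\text{for }\ell<L .
\]
Under $P_\theta$, with probability $w_\ell$ the observation is $(\ell,u,f_\ell(u))$, where $u$ is uniform on $\mathbb F_{q_\ell}\setminus\{0\}$. With the remaining probability it is a fixed symbol.

Each $f_\ell$ determines $f_{\ell+1},\dots,f_L$. In particular $|\sM|\le q_1^D$. Since $\log q_\ell\le\log(200D)+D\log q_{\ell+1}$, we get $\log|\sM|\le2D^L\log(200D)$.

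\emph{Estimation needs $D$ observations.} Draw $f_L$ uniformly, and then draw each $f_\ell$, for $\ell=L-1,\dots,1$, uniformly given its constant term. Given that constant term, the values of $f_\ell$ at any $D-1$ or fewer distinct nonzero points are independent and uniform. With $n<D$ observations, those of type $\ell<L$ therefore carry no information about $f_L$. Given all the data, $f_L$ is uniform on a set of at least $q_L$ polynomials.

Two distinct polynomials in $V_L$ agree at no more than $D-1$ points. Parameters with different values of $f_L$ thus give distributions at distance at least $0.9w_L=0.45$. An estimate can be within $1/5$ of $P_\theta$ for at most one value of $f_L$. Its mean probability of success is therefore at most $1/q_L<3/4$.

\emph{Fano's bound is small.} Let $s\ge w_1$, and let $j$ be the largest index with $w_1+\dots+w_j\le s$. If $j=L$, there is no $(r,s)$-configuration. We claim that if $j<L$ and $r\le w_j/4$, then
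\begin{equation}\label{eq-claim}
F(r,s)\le20\,w_j^{-3}.
\end{equation}
Consider a configuration $P_1,\dots,P_N$, $Q_1,\dots,Q_N$, a probability $S$, and set $\kappa=\max_iK(Q_i,S)$. Two parameters with the same $f_{j+1}$ give distributions at distance at most $w_1+\dots+w_j\le s$. The $N$ polynomials $f_{j+1}$ are therefore distinct. It follows that $N\le q_{j+1}^D\le q_j/(100D)$, and that the $N$ polynomials $f_j$ are distinct too.

Let $E_i$ be the set of points of type $j$ that are charged by $P_i$ and by no other $P_{i'}$. Among the $q_j-1$ points of type $j$ charged by $P_i$, at most $N(D-1)\le(q_j-1)/10$ are excluded. The sets $E_i$ are disjoint, and
\[
Q_i(E_i)\ge0.9w_j-r\ge0.65w_j,\qquad Q_{i'}(E_i)\le r\le0.25w_j\quad\text{for }i'\ne i .
\]
In particular $\|Q_1-Q_2\|\ge0.4w_j$, and Pinsker's inequality gives $\kappa\ge0.08w_j^2$. Besides, $S(E_i)\le1/N$ for some $i$, so that
\[
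\kappa\ge\kl\left(Q_i(E_i),S(E_i)\right)\ge\frac{w_j}2\log N-\log2 .
\]
Combining the two bounds,
\[
\frac{\log N}\kappa\le\frac2{w_j}\left(1+\frac{\log2}{0.08w_j^2}\right)\le\frac{20}{w_j^3},
\]
which proves \eqref{eq-claim}.

\emph{Conclusion.} For (i), take $w_\ell=2^{\ell-1-L}$. Let $r\ge\eps=2^{-L}$ and $s=16r$. If $j<L$, then $s<w_1+\dots+w_{j+1}<4w_j$, so that $r<w_j/4$. By \eqref{eq-claim}, $F_{16}(\eps)\le20w_1^{-3}=20\cdot8^L$. For $P\et\in\sM$ and $C=2^L/5$, inequality \eqref{eq-oracle} means an accuracy of $1/5$. Hence $n\et(\eps,C)\ge D$.

For (ii), take $L=2$ and $w_1=\eta$, and apply \eqref{eq-claim} with $r=0$.\qed

\end{document}
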